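\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Smooth limits of complete intersections]{Smooth limits of complete intersections: the Lefschetz theorems do not specialize in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In 1975 Mori showed that, in every dimension, a smooth limit of hypersurfaces need not be a hypersurface (\cite{mori}). His degenerations exist also in positive and mixed characteristic, where Koll\'ar used them to prove that many Fano hypersurfaces are not rational (\cite{kollar}).

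The possible limits are far from being understood. In dimension two there are the examples of Horikawa (\cite{horikawa}) and, for complete intersections, of DeVleming, Li and Torres (\cite{dlt}). Mori asked whether in dimension at least three a limit of prime degree is always a hypersurface. Ottem and Schreieder proved this for quintic and septic threefolds in any characteristic (\cite{os}), starting from the fact that in these cases the hyperplane class still generates the Picard group modulo numerical equivalence.

Over the complex numbers a smooth limit is diffeomorphic to the general fibre, so that the conclusions of the Lefschetz theorems remain true for it. It is simply connected in dimension at least two, and its Picard group is generated by $\hol(1)$ in dimension at least three. If the limit has characteristic $p$, Grothendieck's specialization theorems give only a part of this: the \'etale fundamental group is trivial, and $\hol(1)$ is not divisible by any prime other than $p$. Two questions remain, and to our knowledge neither has been answered.

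\begin{itemize}
\item[(A)] Does the triviality of Nori's fundamental group scheme $\pi^N$ (\cite{nori}) specialize in smooth projective families? In particular, is $\Pic^\tau$ trivial for a smooth limit of complete intersections?
\item[(B)] Is the hyperplane class indivisible on a smooth limit of hypersurfaces?
\end{itemize}

It is well known that $\Pic^\tau$ and the Hodge numbers can jump in characteristic $p$: see the work of Raynaud (\cite{raynaud}), Cotner and Zavyalov (\cite{cz}) and Kothari (\cite{kothari}). These examples come from the Godeaux--Serre construction (\cite{serre}) for a finite flat group scheme over the base, so their generic fibres already carry non trivial torsors. It is also known that a line bundle can become divisible by $p$ in a family of abelian surfaces (\cite{mp}). On the other hand, a complete intersection of dimension at least two has trivial $\Pic^\tau$, however singular it is (\cite{cz}).

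We shall answer both questions in the negative, and show that nothing can be added to Grothendieck's restrictions.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $R$ is a complete discrete valuation ring with residue field $k$, uniformizer $\tau$ and fraction field $K$. If $q$ is a power of $p$, we say that $R$ is \emph{$q$-ramified} if $p\in\tau^qR$. This holds for $k[[\tau]]$, and for $R$ of mixed characteristic with absolute ramification index at least $q$. A \emph{smooth limit of complete intersections} (respectively, \emph{of hypersurfaces}) over $R$ is the special fibre $X$ of a smooth projective $R$-scheme whose generic fibre is a complete intersection (respectively, a hypersurface) in a projective space over $K$. We denote by $\hol_X(1)$ the specialization of the hyperplane bundle.

Our first main result concerns question (A).

\begin{theo}\label{mainA}
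Let $G$ be a finite connected group scheme over $k$, and let $n\geq2$. There is a power $q$ of $p$ such that, over every $q$-ramified $R$, there is a smooth limit of complete intersections $X$ of dimension $n$ with a surjection $\pi^N(X)\to G$.

Conversely, for every smooth limit of complete intersections $X$ of dimension at least $2$, all the finite quotients of $\pi^N(X)$ are connected.
\end{theo}

In particular every finite commutative unipotent group scheme embeds in the Picard scheme of such a limit. The second main result concerns question (B).

\begin{theo}\label{mainB}
Let $n\geq2$, let $q>1$ be a power of $p$ and let $R$ be $q$-ramified. There is a smooth limit of hypersurfaces $X$ of dimension $n$ over $R$, with a finite morphism $\psi\colon X\to\PP^n$, such that
$$\hol_X(1)\cong\psi^*\hol_{\PP^n}(q).$$

Conversely, if $\hol_X(1)$ is divisible by $m>0$ on a smooth limit of hypersurfaces of dimension at least $2$, then $m$ is a power of $p$.
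\end{theo}

Some ramification is needed. When the index is less than $p-1$, Raynaud proved that $\Pic^\tau$ is flat and that the specialization map of Picard groups has torsion free cokernel (\cite{raynaud}, 4.1.2).

As in Mori's construction, we divide equations by a power of the uniformizer and adjoin the quotients as new variables. We apply this to a non reduced complete intersection, and then normalize. If the multiple structure is locally diagonal, the result is smooth, and its special fibre is fibred over the reduced support. In characteristic $p$ this support can be a Veronese variety or a Godeaux--Serre variety. The use of Frobenius to produce set theoretic complete intersections is classical, see \cite{hartshorne} and \cite{bmt}.

The degrees occurring in theorem \ref{mainB} are divisible by $q^n$, so Mori's question on prime degrees remains open. We also do not know whether theorem \ref{mainA} holds for hypersurfaces.

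\section{The local models of diagonal complete intersections}

Let $q>1$ be a power of $p$ and let $R$ be $q$-ramified. The ring $R/\tau^q$ has characteristic $p$ and perfect residue field, hence it equals $k[\tau]/(\tau^q)$.

By a \emph{lift} of a polynomial $f$ over $k$ we always mean a polynomial $\tilde f$ over $R$ which reduces to $f$ modulo $\tau^q$, and is homogeneous if $f$ is. Rational functions are lifted by lifting numerator and denominator. We write $f^{(q)}$ for the polynomial obtained by raising the coefficients of $f$ to the $q$-th power, and we use the same superscript for the corresponding twist of a $k$-scheme. Since $R$ is excellent, all the integral closures below are finite.

\begin{defin}
A closed subscheme $Z$ of codimension $s$ in a smooth $k$-variety is \emph{$q$-diagonal} if, Zariski locally near each of its closed points, its ideal is
$$(b_1^{q_1},\dots,b_s^{q_s}),$$
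where the $b_i$ have linearly independent differentials and each $q_i$ divides $q$.
\end{defin}

In this case $Z_{red}$ is smooth. The definition is made for the sake of the following statement.

\begin{prop}\label{tube}
Assume that $f_1,\dots,f_s\in k[z_1,\dots,z_N]$ define a $q$-diagonal subscheme $Z$ of codimension $s$. Let $B$ be the integral closure in $K[z]$ of
$$R[z,\tilde f_1/\tau^q,\dots,\tilde f_s/\tau^q].$$
Then $\Spec B$ is smooth over $R$, and its special fibre maps to $Z_{red}$. Locally on $Z$ this fibre is $Z_{red}\times\Aff^s$, with the functions $c_i:=\tilde b_i/\tau^{q/q_i}$ as coordinates on $\Aff^s$.
\end{prop}

\begin{proof}
The generic fibre is $\Aff^N_K$, and the special fibre lies over $Z$. So we may work over a small affine neighbourhood $\Spec A\subset\Aff^N_R$ of a closed point of $Z$. Since the lifts are constant modulo $\tau^q$, we have
$$(\tilde f_1,\dots,\tilde f_s,\tau^q)=(\tilde b_1^{q_1},\dots,\tilde b_s^{q_s},\tau^q)$$
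in $A$. The ring to be normalized is therefore $A[\tilde b_i^{q_i}/\tau^q]=A[c_1^{q_1},\dots,c_s^{q_s}]$.

We may assume that $(\tilde b_i)\colon\Spec A\to\Aff^s_R$ is smooth. By base change,
$$C:=A[T_1,\dots,T_s]/(\tilde b_i-\tau^{q/q_i}T_i)$$
is smooth over $R[T_1,\dots,T_s]$, hence over $R$. In particular $C$ is normal and has no $\tau$-torsion, so that $C=A[c_1,\dots,c_s]\subset A[1/\tau]$. Being integral over $A[c_i^{q_i}]$, it is the required normalization. Finally, $C/\tau=\hol_{Z_{red}}[T_1,\dots,T_s]$.
\end{proof}

The next lemma is our source of diagonal subschemes. We say that a finite connected group scheme $H$ has \emph{exponent dividing $q$} if every element of its augmentation ideal has $q$-th power zero. By the structure theorem (\cite{waterhouse}, 14.4) we then have an isomorphism of algebras
$$k[H]\cong k[\beta_1,\dots,\beta_r]/(\beta_1^{q_1},\dots,\beta_r^{q_r}),\qquad 1<q_i,\quad q_i\mid q.$$
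Moreover, for any action of $H$, the $q$-th power of any function is invariant.

\begin{lemma}\label{diagonal}
Let $U$ be a smooth variety and let $H$ be a finite connected group scheme of exponent dividing $q$. Assume that $g=(g_1,\dots,g_s)\colon U\to\Aff^s$ is the composition of an $H$-torsor $U\to Q$ and of an unramified morphism $Q\to\Aff^s$. Then the equations
$$f_j:=u_j^q-g_j=0,\qquad 1\leq j\leq s,$$
define a $q$-diagonal subscheme $Z$ of $U\times\Aff^s$.
\end{lemma}

\begin{proof}
The variety $Q$ is smooth, since it has a smooth faithfully flat cover. The maps $Z\to U\to Q$ are homeomorphisms. We fix a closed point and work with the local rings, which satisfy
$$\hol_Q\subset\hol_U\subset\hol_Q^{1/q}.$$
Let $m=\dim U$. After reordering, $g_1,\dots,g_m$ are \'etale coordinates on $Q$, whence
$$\hol_Q[u_1,\dots,u_m]/(f_1,\dots,f_m)=\hol_Q^{1/q}.$$
Let $\hol$ be the local ring of $U\times\Aff^m$ and let $I=(f_1,\dots,f_m)\subset\hol$. Then $\hol/I=\hol_U\otimes_{\hol_Q}\hol_Q^{1/q}$. This is an $H$-torsor over $\hol_Q^{1/q}$, and the inclusion $\hol_U\subset\hol_Q^{1/q}$ gives it a section. Therefore
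$$\hol/I\cong\hol_Q^{1/q}[\beta_1,\dots,\beta_r]/(\beta_1^{q_1},\dots,\beta_r^{q_r}).$$

Lift $\beta_1,\dots,\beta_r$ to $b_1,\dots,b_r\in\hol$. The ring $\hol$ is regular of dimension $2m$, and $\hol/I$ has embedding dimension $m+r$. So there are $b_{r+1},\dots,b_m\in I$ such that $b_1,\dots,b_m$ are part of a regular system of parameters. The ideal
$$J:=(b_1^{q_1},\dots,b_r^{q_r},b_{r+1},\dots,b_m)$$
is contained in $I$. Both $\hol/J$ and $\hol/I$ have irreducible spectrum of dimension $m$, and length $q_1\cdots q_r$ at the generic point. Since $\hol/J$ has no embedded primes, $I=J$.

For $j>m$, let $\gamma_j\in\hol$ map to $g_j^{1/q}\in\hol_Q^{1/q}\subset\hol/I$, and set $b_j:=u_j-\gamma_j$. Then $f_j\equiv b_j^q$ modulo $I$, and $b_1,\dots,b_s$ have independent differentials.
\end{proof}

\begin{rem}\label{explicit}
Suppose that $H$ is trivial, and let $S$ be any set of indices such that the $dg_i$, $i\in S$, form a basis at the given point. The proof shows that we can take $b_i=f_i$ and $q_i=1$ for $i\in S$. For $j\notin S$ we can take $b_j=u_j-\gamma_j$ and $q_j=q$, where $\gamma_j$ involves only functions on $U$ and the $u_i$ with $i\in S$.
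\end{rem}

We call a $G$-torsor \emph{minimal} if it admits no reduction to a proper subgroup scheme of $G$.

\begin{prop}\label{godeaux}
Let $G$ be a finite connected group scheme and let $n\geq1$. For every sufficiently large power $q$ of $p$ there is a $q$-diagonal complete intersection $Z\subset\PP^N$ of dimension $n$ such that $Y:=Z_{red}$ carries a minimal $G$-torsor.
\end{prop}

\begin{proof}
We begin with the Godeaux--Serre construction. Let $W_0$ be the sum of the regular and of the trivial representation, so that $G\subset PGL(W_0)$. Let $P$ be the projective space of lines in $\Hom(k^a,W_0)$, with coordinates $\ell_0,\dots,\ell_m$. Then $G$ acts freely on the open set $P^\circ$ of surjective maps. The complement has codimension $a-\dim W_0+1$, which we take larger than $n$.

Let $G$ have exponent dividing $q_0$. The invariants $\ell_i^{q_0}$ have no common zero, so $\hol_P(q_0)$ descends to an ample line bundle on $P/G$. Hence, for every large power $q$ of $p$, a basis $\varphi_1,\dots,\varphi_s$ of the invariant forms of degree $q$ embeds $P/G$. Consider the complete intersection
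$$Z':=\{u_j^q=\varphi_j^{(q)}(w_0,\dots,w_m),\ 1\leq j\leq s\}\subset\PP^{m+s}.$$
The morphism $P\to Z'$ given by $w_i=\ell_i^q$, $u_j=\varphi_j(\ell)$ is bijective and factors through a closed embedding of $P/G$. Thus $Z'_{red}=P/G$.

The charts $w_i=1$ cover $Z'$. In each of them lemma \ref{diagonal} applies to the action of $G^{(q)}$ on $(P^\circ)^{(q)}$. So $Z'$ is $q$-diagonal along $P^\circ/G$.

Let $Z$ be the intersection of $Z'$ with a general linear subspace $\PP^N$ of codimension $m-n$. This subspace meets $Z'_{red}$ only in $P^\circ/G$, and transversally. Hence $Z\subset\PP^N$ is a $q$-diagonal complete intersection of dimension $n$.

The inverse image $\tilde Y\subset P$ of $Y=Z_{red}$ is a $G$-torsor over $Y$. It is also a complete intersection of positive dimension, so $H^0(\hol_{\tilde Y})=k$. A reduction to a subgroup scheme $H$ would give a faithfully flat morphism $\tilde Y\to G/H$, which forces $H=G$.
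\end{proof}

\section{One parameter limits of complete intersections and of hypersurfaces}

In this section $R$ is $q$-ramified. We first pass from a diagonal complete intersection to a smooth limit.

\begin{prop}\label{cover}
Let $Z\subset\PP^N_k$ be a $q$-diagonal complete intersection of dimension $n\geq1$, and let $Y=Z_{red}$. Then there are a smooth limit of complete intersections $X$ over $R$ and a finite, surjective and separable morphism $X\to Y$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_s\in k[z_0,\dots,z_N]$ be the equations of $Z$, where $s=N-n$, and set $y_j=\tilde f_j/\tau^q$. The integral closure $B$ of $R[z,y]$ in $K[z]$ is a graded ring, finite over $R[z,y]$. The scheme $\V:=\Proj B$ has generic fibre $\PP^N_K$.

Let $\V^\circ$ be the open set where some $z_i$ does not vanish. By proposition \ref{tube} it is smooth over $R$, and its special fibre $V$ is a locally trivial $\Aff^s$-bundle over $Y$. The complement of $V$ in the special fibre of $\V$ is finite over the weighted projective space with coordinates $y_1,\dots,y_s$. It has therefore dimension at most $s-1$.

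Choose $d$ such that the elements of degree $d$ of $B$ embed $\V$ in a projective space over $R$. By Bertini's theorem, the intersection of $s$ general hyperplanes over $k$ misses the complement of $V$, is transversal to $V$, and is transversal to the fibre of $V$ over a fixed point $o\in Y$.

Extend these hyperplanes over $R$ and let $\X\subset\V$ be the subscheme which they cut out. It is projective, and smooth of relative dimension $n$ along its special fibre $X$, hence everywhere. Its generic fibre is defined in $\PP^N_K$ by $s$ forms of degree $d$, so it is a smooth complete intersection. In particular $X$ is non empty and connected.

The pull back of $\hol_Y(d)$ to $X$ is very ample, so $X\to Y$ is finite. Both varieties are irreducible of dimension $n$, so the map is surjective. It is \'etale over $o$, hence separable.
\end{proof}

For hypersurfaces we cannot simply cut with very ample divisors. All the equations but one must serve to eliminate variables on the generic fibre, and this prescribes their degrees. We shall use variables of rapidly increasing weights, and replace Bertini's theorem by a count of dimensions.

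\medskip

Fix $n\geq2$, put $s=2n$, and let $\ell_0,\dots,\ell_n$ be coordinates on $\PP^n_k$. We are going to choose positive integers $a_1,\dots,a_{s+1}$ and forms $\varphi_j\in k[\ell]$ of degree $qa_j$, for $1\leq j\leq s$.

Since $p$ divides the degree of $\varphi_j$, the differential $d\varphi_j$ is a well defined section of $\Omega^1_{\PP^n}(qa_j)$. We let $r_j(t)$ be the rank of $d\varphi_1,\dots,d\varphi_j$ at the point $t\in\PP^n$, with $r_0=0$.

Take variables $w_0,\dots,w_n,x$ of weight $1$ and $u_j$ of weight $a_j$, for $1\leq j\leq s$. Set $g_j=\varphi_j^{(q)}$ and
$$y_0:=x,\qquad y_j:=\frac{u_j^q-\tilde g_j(w)}{\tau^q}\quad(1\leq j\leq s).$$
For $0\leq j\leq s$, let $B_j$ be the integral closure of
$$A_j:=R[w,x,u_1,\dots,u_j,y_1,\dots,y_j]$$
in $K[w,x,u_1,\dots,u_j]$. It is a graded ring, finite over $R[w,y_0,\dots,y_j]$.

\begin{lemma}\label{choice}
The data can be chosen so that, for all $j$:
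\begin{itemize}
\item[i)] $a_j$ is a multiple of the weight of $y_{j-1}$, and the $R$-algebra $B_{j-1}$ is generated in weights at most $a_j$;
\item[ii)] each locus $\{r_j=r\}$ has codimension at least $(n-r)(j-r)$ in $\PP^n$.
\end{itemize}
In particular $r_s=n$ everywhere.
\end{lemma}

\begin{proof}
We choose in the order $a_1,\varphi_1,a_2,\varphi_2,\dots$, so that i) can always be met.

As $\varphi_j$ varies, $d\varphi_j$ takes every value at any given point. So, for general $\varphi_j$, the subset of $\{r_{j-1}=r\}$ where $r_j=r$ has codimension at least $n-r$ in it. By induction this subset has codimension at least $(n-r)(j-r)$ in $\PP^n$. The rest of $\{r_j=r\}$ lies in $\{r_{j-1}=r-1\}$, which has codimension at least $(n-r+1)(j-r)$. This proves ii).

For $j=2n$ and $r<n$ the bound exceeds $n$, so the locus is empty.
\end{proof}

Let $\V^\circ\subset\Proj B_s$ be the open set where some $w_i$ does not vanish, and let $V$ be its special fibre. We compute in the chart $w_0=1$, where we identify homogeneous elements with functions. The other charts are treated in the same way. Put $t_i=\ell_i/\ell_0$.

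The Jacobian matrix of the $g_j$ at $w=t^q$ is obtained from that of the $\varphi_j$ at $t$ by raising all entries to the $q$-th power. Since $r_s=n$, lemma \ref{diagonal} applies with $H$ trivial, and the equations $u_j^q=g_j(w)$ define a $q$-diagonal subscheme $Z$ of the affine space with coordinates $w_1,\dots,w_n,x,u_1,\dots,u_s$.

The map $(t,x)\mapsto(t^q,x,\varphi(t))$ is finite, unramified and bijective onto $Z$, so it identifies $\Aff^{n+1}$ with $Z_{red}$. By proposition \ref{tube}, $\V^\circ$ is smooth over $R$ of relative dimension $n+1+s$, and in our chart $V$ is an $\Aff^s$-bundle over the $(t,x)$-space. On $V$ we have
\begin{equation}\label{onV}
w_i=t_i^q,\qquad u_j=\varphi_j(t).
\end{equation}
In particular $dw_i=0$ and $du_j=d\varphi_j$.

\begin{lemma}\label{local}
Let $\xi$ be a closed point of $V$ lying over $t$, and let $1\leq j\leq s+1$.
\begin{enumerate}
\item If the $d\varphi_i$, $i\in S$, are independent at $t$, then $dt_1,\dots,dt_n,dx$ and the $dy_i$, $i\in S$, are independent at $\xi$.
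\item If $r_{j-1}(t)=n$, the differentials at $\xi$ of the elements of $B_{j-1}$ span a space of dimension at least $n+j$.
\item For all $\mu_j,\dots,\mu_s\in k$, there is an automorphism of the chart of $V$ which fixes $t$, all the $u_i$ and all the elements of $B_{j-1}$, and which sends $y_i$ to $y_i+\mu_i$ for $i\geq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enlarge $S$ to a set of $n$ indices giving a basis. By remark \ref{explicit} we can take $c_i=y_i$ for $i\in S$ among the fibre coordinates of proposition \ref{tube}.

(2) Choose such a set $S$ inside $\{1,\dots,j-1\}$. By the same remark, the functions $\tilde b_i$ with $i<j$ involve only $w,u_1,\dots,u_{j-1}$, and locally
$$(\tilde b_1^{q_1},\dots,\tilde b_{j-1}^{q_{j-1}},\tau^q)=(\tau^qy_1,\dots,\tau^qy_{j-1},\tau^q).$$
Hence $c_1,\dots,c_{j-1}$ are integral over a localization of $A_{j-1}$ at an element not vanishing at $\xi$, and they belong to the corresponding localization of $B_{j-1}$. Together with $x$ and the $u_i$, $i\in S$, they are $n+j$ functions with independent differentials.

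(3) Choose $\lambda_i\in R$ with $\lambda_i^q\equiv\mu_i$ modulo $\tau$, and substitute $u_i+\tau\lambda_i$ for $u_i$, for $i\geq j$. The binomial coefficients $\binom qa$ with $0<a<q$ lie in $pR\subset\tau^qR$. Therefore $y_i$ is sent into $y_i+\lambda_i^q+\tau R[u_i]$. The substitution and its inverse thus preserve the dehomogenized ring $A_s$, hence its integral closure. The induced automorphism of the special fibre has the stated properties.
\end{proof}

We now define the linear systems in which the equations will be chosen. Let $\Lambda_j'$ be the part of weight $a_j$ of $A_{j-1}$ if $j\leq n$, and the part of weight $a_j$ of $B_{j-1}$ if $j>n$. Set
$$\Lambda_j:=Ru_j\oplus\Lambda'_j\quad(1\leq j\leq s),\qquad\Lambda_{s+1}:=\Lambda'_{s+1}.$$
These are free $R$-modules of finite rank. An element of $\Lambda_j$ is called general if its class lies in a suitable dense open set of $\Lambda_j\otimes k$. In particular, for $j\leq s$ the coefficient of $u_j$ in a general element is a unit.

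By lemma \ref{choice} i), after setting $w_0=1$ the module $\Lambda_j'$ contains $1$, $x$, and $u_i,y_i$ for $i<j$. For $j>n$ it contains a set of generators of $B_{j-1}$.

\begin{prop}\label{hypersurface}
Choose successively general elements $h_j\in\Lambda_j$, for $1\leq j\leq s+1$. Then
$$\X:=\Proj B_s/(h_1,\dots,h_{s+1})$$
is contained in $\V^\circ$ and is smooth over $R$ of relative dimension $n$. Its generic fibre is a hypersurface of degree $a_{s+1}$ in the space $\PP^{n+1}_K$ with coordinates $w_0,\dots,w_n,x$.
\end{prop}

\begin{proof}
Let $V_j=V\cap\{h_1=\dots=h_j=0\}$. We prove two assertions by induction on $j$.
\begin{itemize}
\item[$(F_j)$] On $\Spec B_s/\tau$, the equations $w=h_1=\dots=h_j=0$ imply $y_0=\dots=y_{j-1}=0$.
\item[$(S_j)$] The differentials $dh_1,\dots,dh_j$ are independent at every point of $V_j$.
\end{itemize}

\emph{Proof of $(F_j)$.} Where $w=0$ all the $u_i$ vanish, so $h_j$ takes the same values as its component $h_j'\in\Lambda_j'$. The equations $w=y_0=\dots=y_{j-2}=0$ define a finite subset of $\Proj B_{j-1}/\tau$, on which $y_{j-1}$ does not vanish. Since $\Lambda_j'$ contains a power of $y_{j-1}$, a general $h_j'$ has no zero on this set. Together with $(F_{j-1})$ this gives $(F_j)$.

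By the graded Nakayama lemma, $(F_j)$ implies that
\begin{equation}\label{finite}
B_s/(\tau,h_1,\dots,h_j)\ \text{ is finite over }\ k[w,y_j,\dots,y_s].
\end{equation}

\emph{Proof of $(S_j)$.} Stratify $\PP^n$ by the values $r=r_{j-1}$ and, if $j\leq s$, $r'=r_j$. Fix a stratum $\Sigma$ and work in the chart $w_0=1$. Let $\Delta$ be the set of points of $V_j$ over $\Sigma$ at which $dh_j$ is a combination of $dh_1,\dots,dh_{j-1}$. We must show that $\Delta$ is empty.

Suppose first that $r'=j$, so that $j\leq n$. Then $h_1,\dots,h_{j-1}$ and $h_j'$ lie in $A_{j-1}$. Their differentials are combinations of $dx$ and of the $du_i,dy_i$ with $i<j$. By (\ref{onV}) and lemma \ref{local} (1), $du_j$ is not such a combination. Hence $\Delta$ is empty.

In the other cases we claim that, at each point of $V$ over $\Sigma$, the differentials of the elements of $\Lambda_j$ span a space of dimension at least
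$$\delta:=\dim\Sigma+j.$$
If $r=n$, then $j>n$ and the claim follows from lemma \ref{local} (2). This covers $j=s+1$.

If $r<n$, lemma \ref{local} (1) gives $1+r'+r$ independent differentials: $dx$, then $r'$ of the $du_i$ with $i\leq j$, and $r$ of the $dy_i$ with $1\leq i<j$. We bound $\dim\Sigma$ by lemma \ref{choice} ii).
\begin{itemize}
\item If $r'=r$, then $\dim\Sigma\leq n-(n-r)(j-r)$, whence
$$1+r'+r-\delta\geq(n-r-1)(j-r-1)\geq0.$$
\item If $r'=r+1<j$, then $\dim\Sigma\leq n-(n-r)(j-1-r)$, whence
$$1+r'+r-\delta\geq(n-r-1)(j-r-2)\geq0.$$
\end{itemize}
This proves the claim.

By (\ref{finite}) for $j-1$, the part of $V_{j-1}$ over $\Sigma$ has dimension at most $\dim\Sigma+s-j+2$. Since $\Lambda_j$ contains the function $1$, the requirement that a given point of this set belong to $\Delta$ imposes at least $1+\delta-(j-1)=\dim\Sigma+2$ linear conditions on $h_j$. Counting dimensions on the incidence variety we obtain, for general $h_j$,
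$$\dim\Delta\leq s-j.$$
On the other hand, the automorphisms of lemma \ref{local} (3) fix $t$ and $h_1,\dots,h_j$, so they preserve $\Delta$. If $\Delta$ were not empty, $(y_j,\dots,y_s)$ would map it onto $\Aff^{s-j+1}$. This is impossible, and $(S_j)$ follows.

\emph{Conclusion.} By (\ref{finite}) for $j=s+1$, the special fibre of $\X$ lies in $V$. Since $\X$ is proper over $R$, it lies in $\V^\circ$. By $(S_{s+1})$ it is smooth of relative dimension $n$ along the special fibre, hence everywhere.

Over $K$ we have $B_s\otimes K=K[w,x,u]$. For $j\leq s$, the equation $h_j=0$ expresses $u_j$ as a polynomial in $w,x,u_1,\dots,u_{j-1}$. Eliminating the $u_j$ we are left with the single equation $h_{s+1}=0$, of degree $a_{s+1}$ in $w,x$. It is not trivial, because the generic fibre has dimension $n$.
\end{proof}

\section{Proof of the main theorems and some consequences}

Let $X$ be a smooth connected projective $k$-variety with a base point. The homomorphisms from $\pi^N(X)$ to a finite group scheme $G$ correspond to the pointed $G$-torsors over $X$ (\cite{nori}, chapter II). If $G$ is connected, a torsor is pointed in exactly one way, and the homomorphism is surjective if and only if the torsor is minimal.

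\begin{proof}[Proof of theorem \ref{mainA}]
Take $q$, $Y$ and the minimal $G$-torsor $\tilde Y\to Y$ given by proposition \ref{godeaux}. Let $X\to Y$ be given by proposition \ref{cover}. It suffices to show that the pull back of $\tilde Y$ to $X$ is minimal.

A reduction to a subgroup scheme $H$ amounts to a $Y$-morphism $X\to\tilde Y/H$, which factors through $Y':=(\tilde Y/H)_{red}$. Since $G$ is connected, $Y'\to Y$ is finite and purely inseparable. As $k(X)$ is separable over $k(Y)$, we get $k(Y')=k(Y)$, and then $Y'=Y$ because $Y$ is normal. Thus $\tilde Y/H\to Y$ has a section, and $H=G$ by the minimality of $\tilde Y$.

Conversely, a smooth complete intersection of dimension at least $2$ is geometrically simply connected (\cite{sga2}, XII), and the specialization map of \'etale fundamental groups is surjective (\cite{sga1}, X). So $X$ is simply connected, and a finite quotient of $\pi^N(X)$ has trivial group of components.
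\end{proof}

\begin{rem}
The geometric generic fibre has trivial Nori fundamental group also when $K$ has characteristic $p$, so that (A) fails in equal as well as in mixed characteristic. Indeed this fibre has no global $1$-forms (\cite{sga7}, XI). By Cartier descent, a vector bundle on it which is trivialized by a power of Frobenius is trivial. Hence $\pi^N$ has no non trivial connected finite quotient, and we have just recalled that it has no \'etale one.
\end{rem}

\begin{proof}[Proof of theorem \ref{mainB}]
Let $X$ be the special fibre of the family $\X$ of proposition \ref{hypersurface}. The sheaf $\hol_\X(1)$ is invertible, is generated by $w_0,\dots,w_n$, and restricts to the hyperplane bundle on the generic fibre. The morphism $X\to\PP^n$ defined by the $w_i$ is finite by (\ref{finite}).

By (\ref{onV}), each ratio $w_i/w_j$ has a regular $q$-th root where $w_j\neq0$. These roots are unique, since $X$ is reduced, so they define a morphism $\psi\colon X\to\PP^n$. Its composition with $(\ell_i)\mapsto(\ell_i^q)$ is the morphism defined by the $w_i$. Hence $\psi$ is finite and $\hol_X(1)\cong\psi^*\hol(q)$.

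Conversely, let $l\neq p$ be a prime. By the weak Lefschetz theorem the hyperplane class is not zero in $H^2(X_{\bar K},\mu_l)$. By smooth and proper base change the same holds on $X$, so $l$ does not divide $\hol_X(1)$.
\end{proof}

We end with two consequences of theorem \ref{mainA}.

\begin{cor}\label{picard}
Let $n\geq2$. A finite commutative group scheme $\Gamma$ over $k$ embeds in the Picard scheme of some smooth limit of complete intersections of dimension $n$ if and only if $\Gamma$ is unipotent. The limit can be taken in equal or in mixed characteristic.
\end{cor}

\begin{proof}
Let $G$ be the Cartier dual of $\Gamma$. It is connected if and only if $\Gamma$ is unipotent. There is an isomorphism $H^1_{fppf}(X,G)\cong\Hom(\Gamma,\Pic_{X/k})$, functorial in $G$ (\cite{milne}, III.4.16). Subgroup schemes of $G$ correspond to quotients of $\Gamma$, so the minimal torsors correspond to the embeddings. The assertion now follows from theorem \ref{mainA}.
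\end{proof}

Bhatt, Morrow and Scholze showed that the crystalline cohomology of a reduction can have torsion which is not visible in the \'etale cohomology of the generic fibre (\cite{bms}, section 2). This happens already for complete intersections, which are simply connected and have torsion free cohomology.

\begin{cor}
For all $n\geq2$ and $a\geq1$ there is a smooth complete intersection of dimension $n$ in characteristic zero with a smooth projective reduction $X$ over $k$ such that
$$h^1(\hol_X)\geq a,\qquad h^0(\Omega^1_X)\geq a,\qquad\dim_kH^2_{crys}(X/W(k))[p]\geq a.$$
\end{cor}

\begin{proof}
Apply corollary \ref{picard} to $\Gamma=\alpha_p^a\times(\ZZ/p\ZZ)^a$. The first inequality holds because $H^1(\hol_X)$ is the Lie algebra of the Picard scheme.

The group $\Pic(X)[p]$ is isomorphic to the group of global logarithmic $1$-forms. These forms are closed and are fixed by the Cartier operator, so that forms independent over $\ZZ/p\ZZ$ are independent over $k$ (cf.\ \cite{serre}). This gives the second inequality, and also $\dim H^1_{dR}(X)\geq a$.

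Finally, $H^1_{crys}(X/W(k))$ is torsion free of rank $b_1(X)=0$. By the universal coefficient sequence, $H^1_{dR}(X)\cong H^2_{crys}(X/W(k))[p]$.
\end{proof}

\end{document}
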